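\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathcal{C}_h}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\FS}{\mathfrak{S}_h}
\newcommand{\FC}{\mathfrak{C}_h}
\newcommand{\Bph}{\bm{\phi}}
\newcommand{\Bu}{\bm{u}}
\newcommand{\Bv}{\bm{v}}
\newcommand{\Be}{\bm{e}}
\newcommand{\BF}{\bm{F}}
\newcommand{\BG}{\bm{G}}
\newcommand{\BA}{\bm{A}}
\newcommand{\BI}{\bm{I}}
\newcommand{\Bxi}{\bm{\xi}}
\newcommand{\Bt}{\bm{\tau}}
\newcommand{\Bn}{\bm{\eta}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\SFL}{\mathsf{L}}

\title{An elementary derivation of the buckling load of axially compressed
cylindrical shells from three-dimensional elasticity}
\author{Claude}
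\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Grabovsky and Harutyunyan on the buckling of an axially compressed circular cylindrical shell made of a three-dimensional hyperelastic material. The second variation of the energy loses positivity at the classical load $Eh/\sqrt{3(1-\nu^2)}$, and the harmonics on the Koiter circle are buckling modes. The proof needs neither Korn's inequality nor a reduction to displacements that are linear across the thickness. The lower bound follows, for all wave numbers at once, from two identities for the strain and an integration by parts in the radial variable. The argument also bounds the relative error of the classical formula by $C\sqrt h$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Shell theory predicts that a circular cylinder with thickness-to-radius ratio $h$ buckles under the axial stress
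\begin{equation}
\label{classical}
\lambda_*=\frac{Eh}{\sqrt{3(1-\nu^2)}},
\end{equation}
where $E$ is Young's modulus and $\nu$ is Poisson's ratio \cite{lorenz,timosh}. It also predicts that the wave numbers of the buckling modes lie on a circle \cite{koiter}. Building on the theory of buckling of Grabovsky and Truskinovsky \cite{GT}, Grabovsky and Harutyunyan \cite{GH13} set out to derive these predictions from the second variation of the three-dimensional energy. Their analysis was revised and published in \cite{GH14,GH15,GH16}, and \cite{GH15} contains the proof of (\ref{classical}).

That proof has three stages. First, sharp Korn and Korn-like inequalities are derived from an estimate for harmonic functions on thin rectangles. Next, they are used to linearize the constitutive law and to bound the optimal wave numbers. Finally, the dependence of the displacement on the radial variable is linearized, and the problem is made algebraic by a chain of buckling equivalences. Later work has extended the Korn inequalities to other shells \cite{GH18,H17,yao} and has found the scaling of the load for non-circular cylinders \cite{HR}. We know of no other derivation of the constant in (\ref{classical}) from nonlinear elasticity.

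Two observations allow us to bypass these stages. The first is that the error of constitutive linearization involves only the strain and the \emph{axial} derivative of the variation. Both already appear in the linearized functional, so the Korn constant is not needed. The second is that each Fourier harmonic has two strain components, $p$ and $s$, such that $p\,\partial_rs$ equals the destabilizing term up to lower order terms, while the energy density is at least $Ep^2+Es^2/(1-\nu^2)$. An integration by parts across the thickness then gives the lower bound with the exact constant. The case of equality tells us which test functions to use.

Several ingredients are borrowed. The setting, the Fourier expansion, the estimate (\ref{tangential}) and the use of two harmonics to fix the bottom edge come from \cite{GH13}. The splitting (\ref{split}) of the second variation is the one underlying \cite{GT}. Identity (\ref{id1}) is a Fourier form of the compatibility equation of Donnell's shell theory \cite{donnell}. Averaging across the thickness with a parabolic weight goes back to Reissner \cite{reissner}, and moments across the thickness were used to prove Korn's inequality for plates by Kohn and Vogelius \cite{KV}. The plane stress reduction of the energy and the quadratic correction of the normal displacement are standard in plate theory; see, for example, \cite{FJM}. No result of these papers is assumed below.

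In Section~\ref{sec:setting} we state the theorem and linearize the second variation. Section~\ref{sec:lower} contains the lower bound. In Section~\ref{sec:modes} we construct the buckling modes and prove the theorem for a shell whose edges may slide axially. The fixed bottom is treated in Section~\ref{sec:fixed}, and Section~\ref{sec:disc} compares our formulas with those of \cite{GH13,GH15}. Appendix~\ref{app:korn}, which is not used in the proof, recovers the $h^{3/2}$ scaling of the Korn constant as a by-product.

\section{Buckling of the perfect cylindrical shell}
\label{sec:setting}

\subsection{Trivial branch}
In cylindrical coordinates $(r,\theta,z)$ the shell is
\[
\CC=I_h\times\mathbb T\times[0,L],\qquad I_h=[1-h/2,1+h/2],\qquad \mathbb T=\mathbb R/2\pi\mathbb Z.
\]
The energy density $W(\BF)$ is frame indifferent, isotropic and of class $C^3$ near $\BI$. We assume that $W_{\BF}(\BI)=\bm0$ and that $\SFL_0=W_{\BF\BF}(\BI)$ is positive definite on symmetric matrices. Thus, for symmetric $\ve$,
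\[
Q(\ve):=(\SFL_0\ve,\ve)=\frac{E}{1+\nu}\Big(|\ve|^2+\frac{\nu}{1-2\nu}(\mathrm{Tr}\,\ve)^2\Big),\qquad E>0,\quad -1<\nu<\tfrac12 .
\]
By frame indifference $W(\BF)=\hat W(\BA)$, where $\BA=\frac12(\BF^T\BF-\BI)$ and $\hat W_{\BA\BA}(\bm0)=\SFL_0$. Throughout, $h$ is sufficiently small. The constants $C$, and those implied by $O(\cdot)$, depend only on $L$ and $W$. We write $f\sim g$ if $f/g\to1$ as $h\to0$.

Dead tractions $\lambda\Be_z$ and $-\lambda\Be_z$ act on the edges $z=0$ and $z=L$, and the lateral surfaces are free. By isotropy, $W_{\BF}$ maps matrices of the form $\mathrm{diag}(\alpha,\alpha,\beta)$ near $\BI$ to matrices of the same form. Its derivative at $\BI$ is invertible on this two-dimensional space. The inverse function theorem therefore gives, for $0\le\lambda\le\lambda_0$, a matrix
\begin{equation}
\label{branch}
\BF=\mathrm{diag}(\alpha,\alpha,\beta)=\BI+O(\lambda)\qquad\text{with}\qquad W_{\BF}(\BF)=-\lambda\,\Be_z\otimes\Be_z .
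\end{equation}
The equilibria $\bm y=\BF\bm x$ form the trivial branch.

\subsection{Buckling load and buckling modes}
As in \cite{GH13}, the space $X_h$ of admissible variations is one of
\begin{align*}
V_h&=\Big\{\Bph\in W^{1,2}(\CC;\mathbb R^3):\ \phi_r=\phi_\theta=0\text{ at }z=0,L,\ \ \int_{I_h\times\mathbb T}\phi_z(r,\theta,0)\,dr\,d\theta=0\Big\},\\
W_h&=\{\Bph\in V_h:\ \phi_z=0\text{ at }z=0\}.
\end{align*}
Let $e(\Bph)$ be the symmetric part of $\nabla\Bph$. The second variation, and the measures of stability and of compressiveness, are
\[
\delta^2\CE(\Bph;h,\lambda)=\int_{\CC}(W_{\BF\BF}(\BF)\nabla\Bph,\nabla\Bph)\,d\bm x,
\]
\[
\FS(\Bph)=\int_{\CC}Q(e(\Bph))\,d\bm x,\qquad \FC(\Bph)=\int_{\CC}|\Bph_{,z}|^2\,d\bm x .
\]

\begin{definition}
The \textbf{buckling load} is
\[
\lambda(h)=\inf\{\lambda\in(0,\lambda_0]:\ \delta^2\CE(\Bph;h,\lambda)<0\text{ for some }\Bph\in X_h\}.
\]
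A family $\Bph_h\in X_h$ with $\FC(\Bph_h)>0$ is a \textbf{buckling mode} if
\[
\lim_{h\to0}\frac{\delta^2\CE(\Bph_h;h,\lambda(h))}{\lambda(h)\FC(\Bph_h)}=0 .
\]
\end{definition}
In \cite{GH13} the load is defined using only variations with $\FC>0$. This makes no difference, since the other variations have $\delta^2\CE\ge0$ for small $\lambda$ by Lemma~\ref{lem:cl} below.

For integers $m\ge1$ and $n$ we write
\[
k=\frac{\pi m}{L},\qquad \rho=\sqrt{n^2+k^2},\qquad \vt=n\theta+\frac\pi4 .
\]
A \emph{harmonic} with wave numbers $(m,n)$ and amplitudes $a,b,c\in W^{1,2}(I_h)$ is the field
\begin{equation}
\label{harmonic}
u_r=a(r)\sin kz\cos\vt,\quad u_\theta=-b(r)\sin kz\sin\vt,\quad u_z=c(r)\cos kz\cos\vt .
\end{equation}
The phase $\pi/4$ spares us a separate computation for $n=0$. Harmonics belong to $V_h$, provided that for $n=0$ we subtract a constant from $u_z$. This does not affect any of our functionals and will be done tacitly. The \emph{Koiter circle} is
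\begin{equation}
\label{circle}
n^2+k^2=Dk,\qquad\text{where}\quad D^4=\frac{12(1-\nu^2)}{h^2},\quad\text{so that}\quad\lambda_*=\frac{2E}{D^2}.
\end{equation}
For $1\le m\le M(h):=\lfloor DL/\pi\rfloor$ we set $n(m)=\lfloor\sqrt{Dk-k^2}\rfloor$.

\begin{theorem}[Critical load and buckling modes]
\label{th:main}
Let $X_h=V_h$ or $X_h=W_h$.
\begin{itemize}
\item[(i)] $\lambda(h)=\lambda_*\,(1+O(\sqrt h))$.
\item[(ii)] A family $\Bph_h\in X_h$ with $\FC(\Bph_h)>0$ is a buckling mode if and only if $\FS(\Bph_h)\sim\lambda_*\FC(\Bph_h)$.
\item[(iii)] Let $X_h=V_h$. For every choice of $m=m(h)\in\{1,\dots,M(h)\}$, the harmonics $\Bu^{m,n(m)}$ given by (\ref{ansatz}) form a buckling mode. Conversely, the wave numbers of any buckling mode consisting of single harmonics satisfy $n^2+k^2\sim Dk$.
\item[(iv)] If $m(h)\le M(h)$ and $m(h)\to\infty$, then the fields $\Bv^{m(h)}$ given by (\ref{twomode}), which vanish on both edges, form a buckling mode in both spaces.
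\end{itemize}
\end{theorem}

\subsection{Constitutive linearization}
\begin{lemma}
\label{lem:cl}
For all $\Bph\in W^{1,2}(\CC;\mathbb R^3)$ and $0\le\lambda\le\lambda_0$,
\[
\big|\delta^2\CE(\Bph;h,\lambda)-\big(\FS(\Bph)-\lambda\FC(\Bph)\big)\big|\le C\sqrt\lambda\,\big(\FS(\Bph)+\lambda\FC(\Bph)\big).
\]
\end{lemma}
\begin{proof}
Let $\BG=\nabla\Bph$ and $e=e(\Bph)$, and let $\tilde e$ be the symmetric part of $\BF^T\BG$. By (\ref{branch}), $\hat W_{\BA}=\BF^{-1}W_{\BF}=-(\lambda/\beta)\Be_z\otimes\Be_z$. Hence the chain rule gives
\begin{equation}
\label{split}
(W_{\BF\BF}(\BF)\BG,\BG)=(\hat W_{\BA\BA}\tilde e,\tilde e)+(\hat W_{\BA},\BG^T\BG)
=(\hat W_{\BA\BA}\tilde e,\tilde e)-\frac\lambda\beta|\Bph_{,z}|^2,
\end{equation}
where $\hat W_{\BA\BA}=\SFL_0+O(\lambda)$. Now
\[
\BF^T\BG=\alpha\BG+(\beta-\alpha)\,\Be_z\otimes\BG^T\Be_z,\qquad \BG^T\Be_z=2e\,\Be_z-\Bph_{,z},
\]
and therefore $|\tilde e-e|\le C\lambda(|e|+|\Bph_{,z}|)$. It follows that (\ref{split}) differs from $Q(e)-\lambda|\Bph_{,z}|^2$ by at most
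\[
C\big(\lambda|e|^2+\lambda|e||\Bph_{,z}|+\lambda^2|\Bph_{,z}|^2\big)\le C\sqrt\lambda\,\big(Q(e)+\lambda|\Bph_{,z}|^2\big).
\]
Integration over $\CC$ finishes the proof.
\end{proof}

\section{A Korn-like inequality with the exact constant}
\label{sec:lower}
\begin{theorem}
\label{th:lower}
For every $\Bph\in V_h$ we have $\FS(\Bph)\ge(1-C\sqrt h)\,\lambda_*\FC(\Bph)$.
\end{theorem}

For functions of one variable, $\|\cdot\|$ denotes the unweighted $L^2$ norm and a prime denotes the derivative.

\subsection{Reduction to a single harmonic}
Up to the factors $\sin kz$, $\cos kz$, $\sin\vt$, $\cos\vt$ and a sign, the cylindrical components of the strain of the harmonic (\ref{harmonic}) are the entries of the symmetric matrix $\ve(r)$ given by
\begin{equation}
\label{strain}
\begin{aligned}
\ve_{rr}&=a', & \ve_{\theta\theta}&=\frac{a-nb}{r}, & \ve_{zz}&=-kc,\\
2\ve_{r\theta}&=b'+\frac{na-b}{r},\quad & 2\ve_{rz}&=c'+ka,\quad & 2\ve_{\theta z}&=-kb-\frac{nc}{r}.
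\end{aligned}
\end{equation}
The three diagonal entries carry the same factor $\sin kz\cos\vt$. Hence
\begin{equation}
\label{modal}
\FS(\Bu)=\frac{\pi L}{2}\int_{I_h}Q(\ve)\,r\,dr,\qquad
\FC(\Bu)=\frac{\pi L}{2}\int_{I_h}k^2(a^2+b^2+c^2)\,r\,dr .
\end{equation}

Each of the systems $\{\cos\vt\}_{n\in\mathbb Z}$ and $\{\sin\vt\}_{n\in\mathbb Z}$ is an orthogonal basis of $L^2(\mathbb T)$. Given $\Bph\in V_h$, expand $\phi_r,\phi_\theta$ in sine series and $\phi_z$ in a cosine series in $z$. These series can be differentiated termwise in $L^2$, because $\phi_r$ and $\phi_\theta$ vanish on the edges. Thus $\Bph$ is a sum of harmonics and of a field $\psi(r,\theta)\Be_z$. By Parseval's identity, $\FS$ and $\FC$ are additive over this sum. The last field has $\FC=0$, so it suffices to prove Theorem~\ref{th:lower} for one harmonic, with a constant independent of $m$ and $n$.

\subsection{An inequality across the thickness}
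\begin{lemma}
\label{lem:1d}
Let $k>0$, $a,P,s\in W^{1,2}(I_h)$ and $0\le g\in L^1(I_h)$. Suppose that $|P|\le|a|$ and $k^2a^2\le Ps'+g$ almost everywhere. Then
\[
k^2\|a\|^2\le\frac{\sqrt{12}}{h}\|P\|\|s\|+5\|P'\|\|s\|+k\|a\|\big(2\|a'\|+7\|s\|\big)+\frac32\int_{I_h}g .
\]
\end{lemma}
\begin{proof}
We first work on a subinterval $J$ of length $\ell\le1/k$, with midpoint $r_0$. The weight $w=\frac32-6(r-r_0)^2/\ell^2$ vanishes at the ends of $J$ and has mean value $1$. Moreover, $0\le w\le\frac32$ and $\|w'\|_J^2=12/\ell$. Multiply the hypothesis by $w$ and integrate by parts:
\[
k^2\int_Jwa^2\le-\int_J(w'P+wP')s+\frac32\int_Jg .
\]
Since $\max_J|P|\le\ell^{-1/2}\|P\|_J+\ell^{1/2}\|P'\|_J$, we have
\[
\|w'P+wP'\|_J\le\frac{\sqrt{12}}{\ell}\|P\|_J+5\|P'\|_J .
\]
Since $1-w$ has mean zero and $|1-w|\le1$, we also have
\[
k^2\int_J(1-w)a^2\le k^2\ell\,\big(\max_Ja^2-\min_Ja^2\big)\le2k\|a\|_J\|a'\|_J .
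\]
Adding these estimates gives
\begin{equation}
\label{local}
k^2\|a\|_J^2\le\frac{\sqrt{12}}{\ell}\|P\|_J\|s\|_J+5\|P'\|_J\|s\|_J+2k\|a\|_J\|a'\|_J+\frac32\int_Jg .
\end{equation}
If $hk\le1$, take $J=I_h$. Otherwise cut $I_h$ into $\lceil hk\rceil$ equal intervals. Then $1/\ell\le2k$, so the first term on the right of (\ref{local}) is at most $7k\|a\|_J\|s\|_J$. Summing over the intervals and applying the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}
Fix a harmonic. We will often use that $k\ge\pi/L$ and $\frac12\le r\le\frac32$.

\textbf{Step 1: the energy.} In the $(\Be_\theta,\Be_z)$-plane consider the wave vector and the orthonormal frame
\[
\Bxi=\Big(\frac nr,\,k\Big),\qquad\Bt=\frac{\Bxi}{|\Bxi|},\qquad\Bn=\frac1{|\Bxi|}\Big(k,\,-\frac nr\Big).
\]
Let $T=\ve_{\theta\theta}+\ve_{zz}=\ve_{\tau\tau}+\ve_{\eta\eta}$, and define
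\[
p=\ve_{\eta\eta},\qquad s=\ve_{\tau\tau}+\nu\ve_{\eta\eta}=T-(1-\nu)p .
\]
Completing squares in the frame $(\Be_r,\Bt,\Bn)$ gives
\begin{equation}
\label{squares}
Q(\ve)=Ep^2+\frac{Es^2}{1-\nu^2}+\frac{E(1-\nu)}{(1+\nu)(1-2\nu)}\Big(\ve_{rr}+\frac{\nu T}{1-\nu}\Big)^2+\frac{E}{1+\nu}\sum_{i\ne j}\ve_{ij}^2 .
\end{equation}
The constant $\lambda_*$ now comes from the inequality of arithmetic and geometric means:
\begin{equation}
\label{amgm}
S:=\int_{I_h}Q(\ve)\,dr\ge E\|p\|^2+\frac{E\|s\|^2}{1-\nu^2}\ge\frac{2E\|p\|\|s\|}{\sqrt{1-\nu^2}}=\lambda_*\frac{\sqrt{12}}{h}\|p\|\|s\| .
\end{equation}

\textbf{Step 2: two identities.} Substitute (\ref{strain}) into
$|\Bxi|^2p=k^2\ve_{\theta\theta}-2k(n/r)\ve_{\theta z}+(n/r)^2\ve_{zz}$. The terms with $b$ and $c$ cancel, and we obtain
\begin{equation}
\label{id1}
rp=\frac{k^2}{|\Bxi|^2}\,a .
\end{equation}
Next, differentiate $T=(a-nb)/r-kc$ and eliminate $b'$ and $c'$ by means of (\ref{strain}):
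\begin{equation}
\label{id2}
T'=\Big(|\Bxi|^2-\frac1{r^2}\Big)a+\frac{\ve_{rr}}{r}-\frac{2n}{r}\ve_{r\theta}-2k\ve_{rz}.
\end{equation}
Put $P=rp$. By (\ref{id1}), $|P|\le|a|$. The logarithmic derivative of $|\Bxi|^2$ is at most $2/r$ in absolute value, so $|P'|\le|a'|+2|p|\le3|\ve|$. Consequently $|p'|\le C|\ve|$, and (\ref{id2}) yields
\begin{equation}
\label{sprime}
\big|s'-|\Bxi|^2a\big|\le C\big(|a|+|\Bxi||\ve|\big).
\end{equation}
Multiply this by $|P|$. We have $P|\Bxi|^2a=k^2a^2$, $|P|\le2|\ve|$ and $|P||\Bxi|\le k|a|$. Hence
\begin{equation}
\label{product}
|Ps'-k^2a^2|\le Ck|a||\ve| ,
\end{equation}
uniformly in $m$ and $n$.

\textbf{Step 3: the lower bound.} Let $R=\|\ve\|^2+k\|a\|\|\ve\|$. By (\ref{product}), Lemma~\ref{lem:1d} applies with $g=Ck|a||\ve|$. Since $\|P\|\le(1+h)\|p\|$ and $|a'|+|P'|+|p|+|s|\le C|\ve|$, it gives
\begin{equation}
\label{radial}
k^2\|a\|^2\le\frac{\sqrt{12}}{h}\|p\|\|s\|+CR .
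\end{equation}
The other two amplitudes are of lower order. Indeed, $k^2c^2=\ve_{zz}^2$ and
\[
k^2b^2\le\Big(kb+\frac{nc}{r}\Big)^2-2\,\frac{nb}{r}\,kc=4\ve_{\theta z}^2+2\Big(\frac ar-\ve_{\theta\theta}\Big)\ve_{zz},
\]
so that
\begin{equation}
\label{tangential}
k^2\big(\|b\|^2+\|c\|^2\big)\le CR .
\end{equation}
Let $N=k^2(\|a\|^2+\|b\|^2+\|c\|^2)$. Then
\begin{equation}
\label{rem}
R\le C\big(S+\sqrt{SN}\big)\le C\sqrt h\,\Big(N+\frac S{\lambda_*}\Big).
\end{equation}
Add (\ref{radial}) and (\ref{tangential}), and use (\ref{amgm}) and (\ref{rem}). The result is
\[
(1-C\sqrt h)\,N\le(1+C\sqrt h)\,\frac{S}{\lambda_*}.
\]
The weight $r$ in (\ref{modal}) is $1+O(h)$, so the theorem follows.\qed

\section{Buckling load and buckling modes}
\label{sec:modes}

\subsection{Explicit test functions}
To approach equality in (\ref{amgm}) and (\ref{radial}), we make the last two terms of (\ref{squares}) negligible, with $p$ nearly constant and $s$ nearly proportional to $t=r-1$. Let $\Bu^{m,n}$ be the harmonic with amplitudes
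\begin{equation}
\label{ansatz}
a=1-\nu p_0t-\frac{\nu\rho^2t^2}{2(1-\nu)},\qquad b=rb_0-nt,\qquad c=c_0-kt,
\end{equation}
where
\[
p_0=\frac{k^2}{\rho^2},\qquad b_0=\frac{n\,(n^2+(2+\nu)k^2)}{\rho^4},\qquad c_0=\frac{k\,(\nu k^2-n^2)}{\rho^4}.
\]
The number $\kappa=\rho^2/(Dk)$ equals $1$ exactly on the Koiter circle.

\begin{lemma}
\label{lem:ansatz}
If $\frac14\le\kappa\le4$, then $a=1+O(h)$ and
\[
\FS(\Bu^{m,n})=\frac{\pi Lhk^2}{2}\,\lambda_*\Big(\frac{\kappa^2+\kappa^{-2}}{2}+O(\sqrt h)\Big).
\]
\end{lemma}
\begin{proof}
From $\rho^2\le4Dk\le4D\rho$ we get $k\le\rho\le Ch^{-1/2}$. Both $p_0=k/(\kappa D)$ and $h\rho^2=\kappa Dkh$ are $O(k\sqrt h)$. Hence $a-1=O(kh^{3/2})=O(h)$. Also $|b_0|+|c_0|\le C/\rho$.

First compute (\ref{strain}) with $a$ replaced by $1$. Then $\ve_{rr}=\ve_{r\theta}=\ve_{rz}=0$. Up to errors $O(h+h^2\rho^2)=O(h)$, the remaining entries are
\begin{align*}
\ve_{\theta\theta}&=1-nb_0+n^2t=p_0\,\frac{k^2-\nu n^2}{\rho^2}+n^2t,\\
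\ve_{zz}&=-kc_0+k^2t=p_0\,\frac{n^2-\nu k^2}{\rho^2}+k^2t,\\
\ve_{\theta z}&=-\frac{kb_0+nc_0}{2}+nkt=-p_0\,\frac{(1+\nu)nk}{\rho^2}+nkt .
\end{align*}
These are the entries of $(\rho^2t-\nu p_0)\,\Bt_0\otimes\Bt_0+p_0\,\Bn_0\otimes\Bn_0$, where $\Bt_0=(n,k)/\rho$ and $\Bn_0=(k,-n)/\rho$. Restoring the true $a$ adds $a'$ to $\ve_{rr}$ and $O(\rho|a-1|)=O(kh)$ to the other entries. Thus $\ve=\ve^*+O(kh)$, where in the frame $(\Be_r,\Bt_0,\Bn_0)$
\[
\ve^*=\mathrm{diag}\Big(-\nu p_0-\frac{\nu\rho^2t}{1-\nu},\ \ \rho^2t-\nu p_0,\ \ p_0\Big)=O(k\sqrt h).
\]
For $\ve^*$ the last two terms of (\ref{squares}) vanish, $p=p_0$ and $s=\rho^2t$. Therefore
\[
\frac1h\int_{I_h}Q(\ve^*)\,dr=E\Big(p_0^2+\frac{\rho^4}{D^4}\Big)=k^2\lambda_*\,\frac{\kappa^{-2}+\kappa^2}{2}.
\]
It remains to insert $Q(\ve)=Q(\ve^*)+O(k^2h^{3/2})$ and $r=1+O(h)$ into (\ref{modal}).
\end{proof}

Now let $1\le m\le M(h)$ and $n=n(m)$. Rounding down gives $0\le Dk-\rho^2\le2\sqrt{Dk}$, that is,
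\begin{equation}
\label{kappa}
1-\frac{2}{\sqrt{Dk}}\le\kappa\le1 .
\end{equation}
Hence $\kappa^2+\kappa^{-2}=2+(\kappa-\kappa^{-1})^2=2+O(\sqrt h)$. By (\ref{modal}) we have $\FC(\Bu^{m,n})\ge\frac12\pi Lhk^2(1-Ch)$. Lemma~\ref{lem:ansatz} therefore shows that $\Bu=\Bu^{m,n(m)}$ satisfies
\begin{equation}
\label{upper}
\FC(\Bu)>0,\qquad\FS(\Bu)\le(1+C\sqrt h)\,\lambda_*\FC(\Bu),
\end{equation}
uniformly in $m$.

\subsection{Proof of Theorem~\ref{th:main} for $V_h$}
\label{sub:proof}
The proofs of (i) and (ii) use only that $X_h\subset V_h$ and that $X_h$ contains a field $\Bu$ satisfying (\ref{upper}). Let $\gamma=C\sqrt h$, with $C$ sufficiently large. By Lemma~\ref{lem:cl}, for $\lambda\le2\lambda_*$,
\begin{equation}
\label{sandwich}
(1-\gamma)\FS-(1+\gamma)\lambda\FC\le\delta^2\CE\le(1+\gamma)\FS-(1-\gamma)\lambda\FC .
\end{equation}
By Theorem~\ref{th:lower}, the left-hand side is nonnegative on $X_h$ whenever $\lambda\le\lambda_*(1-\gamma)^2/(1+\gamma)$. By (\ref{upper}), the right-hand side is negative at $\Bu$ whenever $\lambda>\lambda_*(1+\gamma)^2/(1-\gamma)$. This proves (i). To obtain (ii), put $\lambda=\lambda(h)$ in (\ref{sandwich}) and divide by $\lambda(h)\FC(\Bph_h)$.

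The first assertion of (iii) follows from (ii), (\ref{upper}) and Theorem~\ref{th:lower}. For the converse, consider a buckling mode consisting of single harmonics. In the notation of Section~\ref{sec:lower}, (ii) says that $S\sim\lambda_*N$. Then $R=o(N)$ by (\ref{rem}), and $k^2\|a\|^2\sim N$ by (\ref{tangential}). Now (\ref{radial}) shows that every member of the chain (\ref{amgm}) is asymptotic to $\lambda_*N$. Asymptotic equality of the arithmetic and geometric means forces
\[
E\|p\|^2\sim\frac{\lambda_*N}{2}\sim\frac{Ek^2\|a\|^2}{D^2}.
\]
On the other hand, $\|p\|\sim k^2\|a\|/\rho^2$ by (\ref{id1}). Hence $\rho^2\sim Dk$. Part (iv) is proved in the next section.

\section{Fixed bottom boundary conditions}
\label{sec:fixed}
Following \cite[Section 7]{GH13}, we cancel the axial displacement on the edges by combining two neighboring harmonics. Let $1\le m\le M(h)$ and $n=n(m)$. A tilde will mark quantities computed for the wave numbers $(m+2,n)$. Define
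\begin{equation}
\label{twomode}
\Bv^m=\frac{\Bu^{m,n}}{k}-\frac{\Bu^{m+2,n}}{\tilde k}+d\cos\tilde kz\,\cos\vt\;\Be_z,\qquad d=\frac{\tilde c_0}{\tilde k}-\frac{c_0}{k},
\end{equation}
where no constant is subtracted from the harmonics when $n=0$. On each edge $\cos kz=\cos\tilde kz$ and $\sin kz=\sin\tilde kz=0$. Moreover $c/k-\tilde c/\tilde k+d=0$ for every $r$, by (\ref{ansatz}). Thus $\Bv^m$ vanishes on both edges, and in particular $\Bv^m\in W_h$.

\begin{lemma}
\label{lem:twomode}
We have $\FS(\Bv^m)=\pi Lh\lambda_*(1+O(1/m))$ and $\FC(\Bv^m)\ge\pi Lh(1-Ch)$.
\end{lemma}
\begin{proof}
The ratio $\tilde\kappa/\kappa$ lies between $k/\tilde k$ and $\tilde k/k=1+2/m$. By (\ref{kappa}) and $k\le D$, both $\kappa$ and $\tilde\kappa$ lie in $[\frac14,4]$ and equal $1+O(1/m)$. Also $\sqrt h\le C/m$. By Lemma~\ref{lem:ansatz} and orthogonality, the sum of the first two terms of (\ref{twomode}) has $\FS=\pi Lh\lambda_*(1+O(1/m))$. The radial component of this sum already gives the bound on $\FC(\Bv^m)$.

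The function $c_0/k$ is homogeneous of degree $-2$ in $(n,k)$ and smooth away from the origin. Since $\tilde k-k=2\pi/L$, we get $d=O(\rho^{-3})$. The strain of the last term of (\ref{twomode}) is therefore $O(\rho^{-2})=O(\sqrt h/m)$, and this term has $\FS=O(h\lambda_*/m^2)$. The triangle inequality for $\sqrt{\FS}$ completes the proof.
\end{proof}

For $m=M(h)$ we have $1/m=O(\sqrt h)$, so $\Bv^{M(h)}$ satisfies (\ref{upper}). The argument of Section~\ref{sub:proof} then proves (i) and (ii) for $X_h=W_h$. If $m(h)\to\infty$, Lemma~\ref{lem:twomode} and Theorem~\ref{th:lower} give $\FS(\Bv^{m(h)})\sim\lambda_*\FC(\Bv^{m(h)})$, and (iv) follows from (ii). The proof of Theorem~\ref{th:main} is complete.\qed

\section{Discussion}
\label{sec:disc}
The preprint \cite{GH13} asserts that the critical load is the classical one, but the formula displayed there is $2\mu h\sqrt{(\Lambda+1)/3}$, with shear modulus $\mu$ and $\Lambda=2\nu/(1-2\nu)$. This exceeds $\lambda_*$ unless $\nu=0$. The discrepancy arises because $u_r$ is taken there to be independent of $r$, which forces $e_{rr}=0$ and so retains the third term of (\ref{squares}). The correct value is $\Lambda=2\nu/(1-\nu)$. With this value, the load, the circle and the amplitudes computed in \cite[Section 6.4]{GH13} become our $\lambda_*$, (\ref{circle}) and $b_0,c_0$. The published paper \cite{GH15} has the classical constant.

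The boundary conditions of \cite{GH15} are $\phi_\theta=\phi_z=0$ on both edges, and our proof covers them as well. Indeed, Theorem~\ref{th:lower} holds for all fields with $\phi_z=0$ on both edges. To see this, replace $kz$ by $kz+\pi/2$ in (\ref{harmonic}). Formulas (\ref{strain}) and (\ref{modal}) are unchanged, and the part of $\Bph$ that is independent of $z$ again has $\FC=0$. The fields $\Bv^m$ remain admissible, so parts (i), (ii) and (iv) of Theorem~\ref{th:main} hold with the same proof. The load in \cite{GH15} is parametrized by the axial strain $1-\beta=\lambda/E+O(\lambda^2)$, whose critical value is thus $h(1+O(\sqrt h))/\sqrt{3(1-\nu^2)}$.

Lemma~\ref{lem:cl} relies on the uniaxial form of the trivial branch. For the imperfect loads studied in \cite{GH16}, we do not claim that the Korn constant can be dispensed with.

\appendix
\section{Korn's inequality for the cylindrical shell}
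\label{app:korn}
The Korn inequalities of \cite{GH13} were not needed above, but they follow quickly from Section~\ref{sec:lower}. Here $\|\cdot\|_h$ is the norm of $L^2(\CC)$. We may take $E=1$ and $\nu=0$, so that the constants depend only on $L$.

\begin{theorem}
For every $\Bph\in V_h$,
\[
h\big(\|\phi_r\|_h^2+\|\phi_{r,z}\|_h^2\big)+h^{1/2}\|\phi_{\theta,z}\|_h^2+h^{3/2}\|\nabla\Bph\|_h^2\le C\|e(\Bph)\|_h^2 .
\]
The exponent $3/2$ is optimal both in $V_h$ and in $W_h$.
\end{theorem}
\begin{proof}
A field $\psi(r,\theta)\Be_z$ has $|\nabla\Bph|^2=2|e(\Bph)|^2$, so it is again enough to consider a harmonic. Theorem~\ref{th:lower} and then (\ref{tangential}) give
\begin{equation}
\label{components}
\|a\|^2+k^2\|a\|^2\le Ch^{-1}\|\ve\|^2,\qquad\|b\|^2+k^2\|b\|^2\le Ch^{-1/2}\|\ve\|^2 .
\end{equation}
Now multiply (\ref{sprime}) by $|a|$ instead of $|P|$. Since $\rho/2\le|\Bxi|\le2\rho$, we obtain
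\[
(\rho/2)^2a^2\le as'+C\big(a^2+\rho|a||\ve|\big).
\]
Lemma~\ref{lem:1d}, with $P=a$ and with $\rho/2$ in place of $k$, yields
\[
\rho^2\|a\|^2\le C\Big(\frac{\|a\|\|\ve\|}{h}+\|\ve\|^2+\|a\|^2+\rho\|a\|\|\ve\|\Big).
\]
Absorbing the last term and using (\ref{components}), we get $\rho^2\|a\|^2\le Ch^{-3/2}\|\ve\|^2$. The gradient is determined by the strain and by its $r\theta$, $rz$ and $\theta z$ entries. Up to sign, these have amplitudes $(na-b)/r$, $ka$ and $kb$, so the inequality follows.

For optimality take $\Bv^1\in W_h$. Lemma~\ref{lem:twomode} gives $\|e(\Bv^1)\|_h^2\le Ch^2$. Here $n=n(1)$ is of order $h^{-1/4}$, and both harmonics in $\Bv^1$ have $(na-b)/r\sim n$. Therefore $\|\nabla\Bv^1\|_h^2\ge hn^2/C\ge h^{1/2}/C$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{donnell} L.~H. Donnell. Stability of thin-walled tubes under torsion. NACA Report 479, 1933.
\bibitem{FJM} G.~Friesecke, R.~D. James, and S.~M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \emph{Comm. Pure Appl. Math.}, 55:1461--1506, 2002.
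\bibitem{GH13} Y.~Grabovsky and D.~Harutyunyan. Rigorous asymptotic analysis of buckling of thin-walled cylinders under axial compression. arXiv:1301.6079, 2013.
\bibitem{GH14} Y.~Grabovsky and D.~Harutyunyan. Exact scaling exponents in Korn and Korn-type inequalities for cylindrical shells. \emph{SIAM J. Math. Anal.}, 46:3277--3295, 2014. arXiv:1312.3902.
\bibitem{GH15} Y.~Grabovsky and D.~Harutyunyan. Rigorous derivation of the formula for the buckling load in axially compressed circular cylindrical shells. \emph{J. Elasticity}, 120:249--276, 2015. arXiv:1405.0714.
\bibitem{GH16} Y.~Grabovsky and D.~Harutyunyan. Scaling instability in buckling of axially compressed cylindrical shells. \emph{J. Nonlinear Sci.}, 26:83--119, 2016. arXiv:1403.0287.
\bibitem{GH18} Y.~Grabovsky and D.~Harutyunyan. Korn inequalities for shells with zero Gaussian curvature. arXiv:1602.03601, 2016.
\bibitem{GT} Y.~Grabovsky and L.~Truskinovsky. The flip side of buckling. \emph{Contin. Mech. Thermodyn.}, 19:211--243, 2007.
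\bibitem{H17} D.~Harutyunyan. On the Korn interpolation and second inequalities in thin domains. arXiv:1709.04572, 2017.
\bibitem{HR} D.~Harutyunyan and A.~M. Rodrigues. The buckling load of cylindrical shells under axial compression depends on the cross-section curvature. arXiv:2202.13299, 2022.
\bibitem{KV} R.~V. Kohn and M.~Vogelius. A new model for thin plates with rapidly varying thickness. II: A convergence proof. \emph{Quart. Appl. Math.}, 43:1--22, 1985.
\bibitem{koiter} W.~T. Koiter. \emph{On the stability of elastic equilibrium}. PhD thesis, Delft, 1945.
\bibitem{lorenz} R.~Lorenz. Die nicht achsensymmetrische Knickung d\"unnwandiger Hohlzylinder. \emph{Physikalische Zeitschrift}, 12:241--260, 1911.
\bibitem{reissner} E.~Reissner. The effect of transverse shear deformation on the bending of elastic plates. \emph{J. Appl. Mech.}, 12:A69--A77, 1945.
\bibitem{timosh} S.~Timoshenko. Towards the question of deformation and stability of cylindrical shell. \emph{Vesti Obshestva Tekhnologii}, 21:785--792, 1914.
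\bibitem{yao} P.-F. Yao. Optimal exponentials of thickness in Korn's inequalities for parabolic and elliptic shells. arXiv:1807.11114, 2018.
\end{thebibliography}

\end{document}
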